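\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\la}{\lambda}

\begin{document}

\title{Short Proofs for Regular Graphs with\\ Minimum Spectral Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abdi, Ghorbani and Imrich proved that the least spectral gap of a connected cubic graph on $n$ vertices is $(1+o(1))\frac{2\pi^2}{n^2}$, which is the cubic case of a conjecture of Aldous and Fill. We give a short proof: sort a Fiedler vector and average its entries in consecutive pairs. The lower bound uses only that the degrees are odd. We also give a short proof of the second theorem of the same authors, on the path-like structure of the quartic graphs with least spectral gap.

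\vspace{4mm}
\noindent{\bf AMS Mathematics Subject Classification:} 05C50, 60G50
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. The {\em algebraic connectivity} $\mu(G)$ of a graph $G$ is the second smallest eigenvalue of its Laplacian matrix $L(G)$. When $G$ is connected and $k$-regular, $\mu(G)$ is also the {\em spectral gap} of the adjacency matrix, and the random walk on $G$ has {\em relaxation time} $k/\mu(G)$.

The study of regular graphs with small gap goes back to computations of Bussemaker, \v Cobelji\'c, Cvetkovi\'c and Seidel \cite{BCCS}. Guiduli \cite{Guiduli} showed by switching edges that the cubic minimizers are path-like, and Brand, Guiduli and Imrich \cite{BGI} determined them exactly. For arbitrary degree, the following was proposed.

\begin{conjecture}[Aldous and Fill {\cite[p.~217]{AF}}]\label{conj}\rm
The relaxation time of a connected regular graph on $n$ vertices is at most $(1+o(1))\frac{3n^2}{2\pi^2}$, and the constant is best possible.
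\end{conjecture}

The main theorem of Abdi, Ghorbani and Imrich \cite{AGI} settles the cubic case: the minimum gap is $(1+o(1))\frac{2\pi^2}{n^2}$. Their proof depends on the classification in \cite{BGI}. Recently Zhu \cite{Zhu} and, independently, Abdi and Ghorbani \cite{AG1} proved the whole conjecture, by methods that do not need this classification.

The simplest earlier proof of the cubic bound known to us is in \cite[Section~3.1]{Zhu}; the method of \cite[Section~3]{AG1} is similar. It sorts a Fiedler vector, locates the bridges in this order, and bounds the three cuts that follow each bridge. A sum-of-squares identity in four variables then allows the vector to be replaced by a linear interpolation near each bridge, and a further lemma controls the error. The outcome is $1/\mu\le\frac{n^2}{2\pi^2}+O(n)$.

In Section~\ref{sec:cubic} we show that the bridges need not be examined at all. As in \cite{Zhu,AG1}, we expand the Laplacian form in the gaps of the sorted vector. The new step is to average the entries in fixed consecutive pairs and to compare with the path on $n/2$ vertices. Every cut between two pairs has even size, and this alone gives the sharp constant. Averaging is an orthogonal projection, so there is no interpolation error to estimate, and we get the stronger bound $1/\mu\le\frac{n^2}{2\pi^2}+O(1)$. Section~\ref{sec:cubic} is a complete proof of the cubic theorem.

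The second theorem of \cite{AGI} lists the possible blocks of a quartic minimizer. The list was narrowed in \cite{AGquartic}, which also supplies the quartic case in \cite{AG2}, and uniqueness of the minimizer is proved in \cite{Zhu}. The proof in \cite{AGI} rebuilds an arbitrary quartic graph through a long series of switchings. In Section~\ref{sec:quartic}, which is independent of Section~\ref{sec:cubic}, we reprove that theorem for all $n$. We keep Guiduli's switching, but examine a graph in which no useful switching is left. Such a graph obeys one simple rule, from which the list can be read off.

\section{The minimum gap of cubic graphs}\label{sec:cubic}

Let $G$ be a connected graph on $[n]=\{1,\ldots,n\}$. For $\x\in\mathbb R^n$ with mean $\bar x$, Rayleigh's principle says that
\begin{equation}\label{eq:ray}
\x^\top L(G)\x=\sum_{uv\in E(G)}(x_u-x_v)^2\ \ge\ \mu(G)\sum_{v}(x_v-\bar x)^2 .
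\end{equation}
For nonzero $\x$ of mean zero, equality holds exactly when $\x$ is an eigenvector for $\mu(G)$, called a {\em Fiedler vector}. The only other result we quote is that the path on $h\ge2$ vertices has $\mu(P_h)=4\sin^2\frac{\pi}{2h}$; see \cite{Fiedler}.

\begin{lemma}\label{lem:odd}
If $G$ is a connected graph on $n\ge4$ vertices in which all degrees are odd, then
\[
\frac1{\mu(G)}\le\frac{2}{\mu(P_{n/2})}+\frac12 .
\]
\end{lemma}

\begin{proof}
Note that $n$ is even. Let $\x$ be a unit Fiedler vector, numbered so that $x_1\le\cdots\le x_n$, and put $g_t=x_{t+1}-x_t\ge0$. Then
\[
\mu(G)=\sum_{uv\in E(G),\ u<v}(g_u+\cdots+g_{v-1})^2 .
\]
Expand the squares; all terms are nonnegative. The coefficient of $g_t^2$ is the number of edges leaving $[t]$. It is positive, and it has the parity of $t$ because the degrees are odd. So for even $t$ at least two edges leave $[t]$. One of them is not $\{t,t+1\}$, and it contributes a term $2g_tg_{t-1}$ or $2g_tg_{t+1}$. Hence
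\begin{equation}\label{eq:expand}
\mu(G)\ge\sum_{t\text{ odd}}g_t^2+\sum_{t\text{ even}}\bigl(2g_t^2+2g_t\min\{g_{t-1},g_{t+1}\}\bigr).
\end{equation}

Put $y_j=\frac12(x_{2j-1}+x_{2j})$ for $j\in[n/2]$. For $t=2j$, write $g_{t-1},g_{t+1}$ as $a,b$ with $a\ge b$. Then
\[
(y_{j+1}-y_j)^2=\Bigl(\frac{a+(2g_t+b)}2\Bigr)^2\le\frac{a^2+(2g_t+b)^2}2=\frac{a^2+b^2}2+2g_t^2+2g_tb .
\]
Sum over $j$. The right-hand sides add up to at most $\mu(G)$, by \eqref{eq:expand}. The left-hand sides add up to at least $\mu(P_{n/2})\|\y\|^2$, by \eqref{eq:ray}, since $\y$ has mean zero. Therefore
\[
1=\|\x\|^2=2\|\y\|^2+\frac12\sum_{t\text{ odd}}g_t^2\le\frac{2\mu(G)}{\mu(P_{n/2})}+\frac{\mu(G)}2 .\qedhere
\]
\end{proof}

This gives the main theorem. For the matching example we use the chain of \cite{BGI} and the test vector of \cite{AGI}, with one estimate for both residues of $n$ modulo~$4$.

\begin{theorem}\label{thm:cubic}
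As $n\to\infty$ through even integers, the least algebraic connectivity of a connected cubic graph on $n$ vertices is $(1+o(1))\frac{2\pi^2}{n^2}$.
\end{theorem}

\begin{proof}
Write $n=4m+10$ or $n=4m+12$. Join $m$ diamonds (copies of $K_4-e$) in a row by edges between their vertices of degree two. At each end attach, by one edge, a copy of $K_4$ or $K_{3,3}$ with one edge subdivided. These caps have $5$ or $7$ vertices, so we can obtain a connected cubic graph $G$ of order $n$.

Let $\y$ be a unit Fiedler vector of $P_{2m}$. Define $\x$ on the $i$th diamond to be $y_{2i-1}$ at its left vertex, $y_{2i}$ at its right vertex, and their average at the other two vertices. On the left and right caps let $\x$ be $y_1$ and $y_{2m}$, respectively. Then $\x^\top L(G)\x=\mu(P_{2m})$. The entries on the diamonds have sum zero, so $\sum_v(x_v-\bar x)^2$ is at least the sum of their squares, which is
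\[
2\|\y\|^2-\frac12\sum_{i=1}^m(y_{2i}-y_{2i-1})^2\ge2-\frac{\mu(P_{2m})}2 .
\]
By \eqref{eq:ray} and Lemma~\ref{lem:odd}, the least algebraic connectivity $\mu_n$ thus satisfies
\[
\frac2{\mu(P_{2m})}-\frac12\ \le\ \frac1{\mu_n}\ \le\ \frac2{\mu(P_{n/2})}+\frac12 .
\]
Both bounds are $(1+o(1))\frac{n^2}{2\pi^2}$.
\end{proof}

\section{The structure of quartic minimizers}\label{sec:quartic}

Call a connected quartic graph {\em minimal} if no connected quartic graph of the same order has smaller $\mu$. Minimal graphs are built from the {\em bricks} of Table~\ref{tab}. The subscript of a brick is its order $m$, and its vertex set is $[m]$. A tilde denotes the mirror image under $i\mapsto m+1-i$. The bricks $B_4,B_5,B_6$ are their own mirror images.

\begin{table}[ht]
\centering
\begin{tabular}{clc}
\hline
brick & edges & short block of \cite{AGI}\\ \hline
$B_4$ & 12 13 14 23 24 34 & $M_1$\\
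$B_5$ & 12 13 14 23 25 34 35 45 & $M$\\
$B_6$ & 12 13 14 23 24 35 36 45 46 56 & $M_2$\\
$B_7$ & 12 13 14 23 25 34 35 46 47 56 57 67 & $M_3$\\ \hline
$E_5$ & 13 14 15, and $K_4$ on $2,3,4,5$ & $\tilde D_4$\\
$E_6$ & 12 13 14 25 26, and $K_4$ on $3,4,5,6$ & $\tilde D_1$\\
$E_7$ & 12 13 14 23 25 36 37, and $K_4$ on $4,5,6,7$ & $\tilde D_2$\\
$E_8$ & 12 13 14 23 24 35 36 47 48, and $K_4$ on $5,6,7,8$ & $\tilde D_3$\\ \hline
\end{tabular}
\caption{The bricks, and the blocks they form with adjacent cut vertices}\label{tab}
\end{table}

A {\em chain} is a quartic graph made of a sequence of disjoint pieces as follows.
\begin{itemize}
\item The first piece is some $\tilde E_i$ and the last is some $E_j$. Every other piece is a single vertex or one of $B_4,B_5,B_6,B_7,\tilde B_7$.
\item Consecutive pieces are joined by two edges, and no other edges join different pieces. These edges enter a brick at its first two vertices and leave it at its last two.
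\item Each $B_5$, $B_7$, $E_6$ or $E_7$ is immediately preceded by a single vertex, and each mirror image of one of these is immediately followed by a single vertex.
\end{itemize}

We also need six small graphs. Four are $G_5=K_5$, the octahedron $G_6$, the complement $G_7$ of $C_3\cup C_4$, and $G_8=K_4\,\square\,K_2$. The graph $G_{8'}$ has the edges
\[
12\ \ 13\ \ 14\ \ 15\ \ 23\ \ 24\ \ 25\ \ 36\ \ 37\ \ 46\ \ 48\ \ 57\ \ 58\ \ 67\ \ 68\ \ 78 .
\]
Finally, $G_9$ consists of two copies of $K_4$ joined by two disjoint edges, and a ninth vertex adjacent to the four vertices not on those edges.

\begin{theorem}\label{thm:quartic}
A minimal quartic graph on $n$ vertices is one of $G_5$, $G_6$, $G_7$, $G_8$, $G_{8'}$, $G_9$ if $n\le9$, and is a chain if $n\ge10$.
\end{theorem}

This is \cite[Theorem~3.1]{AGI} in different words. Indeed, a block of a chain is a maximal run of bricks together with the single vertices next to it. A run of one brick gives a short block from Table~\ref{tab} or its mirror image. A longer run contains none of $B_5,E_6,E_7,\tilde E_6,\tilde E_7$, and can have $B_7$ only in first place and $\tilde B_7$ only in last place. Such runs give exactly the long middle, long end and long complete blocks of \cite{AGI}.

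\subsection{Switchings and Fiedler vectors}

Write $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. For distinct vertices $v,q$ of a quartic graph put $R(v,q)=N(v)\setminus N[q]$, so that $|R(v,q)|=|R(q,v)|$. For $s\in R(v,q)$ and $p\in R(q,v)$, the {\em switching} $(v,q;s,p)$ replaces the edges $vs,qp$ by $vp,qs$. The graph remains simple and quartic. For any vector $\x$, the form $\x^\top L\x$ changes by
\begin{equation}\label{eq:switch}
2(x_v-x_q)(x_s-x_p).
\end{equation}
This identity is the basis of Guiduli's method \cite{Guiduli}. Call a switching {\em safe} if the resulting graph is connected.

\begin{lemma}\label{lem:safe}
If $(v,q;s,p)$ is an unsafe switching of a connected quartic graph, then $R(v,q)=N(v)$, and $(v,q;s',p)$ is safe for every other $s'\in N(v)$.
\end{lemma}

\begin{proof}
Each component of the switched graph contains one of the two new edges. So there are two components, $S\ni v,p$ and $T\ni q,s$. In the original graph $N(v)\setminus\{s\}\subseteq S\setminus\{p\}$ and $N[q]\subseteq T\cup\{p\}$, which gives the first claim. A quartic graph has no bridge, so $T$ contains a path from $q$ to $s$ avoiding the new edge $qs$. This path and the edge $sv$ survive the switching $(v,q;s',p)$ and connect its two new edges. That switching is therefore safe.
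\end{proof}

Given $\x$, a {\em level} is a maximal set of vertices on which $\x$ is constant. A safe switching is {\em neutral} if $x_v=x_q$ and $x_s=x_p$. Part (i) below is a standard use of the eigenvalue equation; see, for example, \cite[Section~2]{AG1}.

\begin{lemma}\label{lem:neutral}
Let $G$ be minimal with Fiedler vector $\x$.
\begin{itemize}
\item[\rm(i)] A safe switching with $(x_v-x_q)(x_s-x_p)\le0$ is neutral, and it yields a minimal graph with the same Fiedler vector.
\item[\rm(ii)] If $x_v=x_q$, then $R(v,q)\cup R(q,v)$ lies in one level. In particular, $v$ and $q$ have equally many neighbors in each level.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $G'$ be the switched graph and let $\|\x\|=1$. Then
\[
\mu(G')\le\x^\top L(G')\x\le\mu(G)\le\mu(G').
\]
So $\x$ is a Fiedler vector of $G'$ and $L(G')\x=L(G)\x$. Rows $v$ and $s$ of this equation give $x_p=x_s$ and $x_q=x_v$.

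(ii) By (i), $x_s=x_p$ whenever $(v,q;s,p)$ is safe. Suppose some pair $(s,p)$ is unsafe. By Lemma~\ref{lem:safe}, applied also with $v$ and $q$ interchanged, both sets have four elements and the unsafe pairs form a matching between them. Since $K_{4,4}$ minus a matching is connected, the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quartic}}

Call a connected quartic graph on $[n]$ {\em reduced} if it has no safe switching $(v,q;s,p)$ with $v<q$ and $p<s$. Reversing the order of the vertices preserves this property. We classify the reduced graphs and then show that every minimal graph is isomorphic to one of them.

\subsubsection{Rules for reduced graphs}

Let $H$ be reduced. Write $H_t=H-[t]$, $d_t(v)=|N(v)\cap[t]|$, and $N^+(v)$ for the set of later neighbors of $v$. Two vertices are {\em twins} in a graph if they have the same neighbors apart from each other.

\begin{lemma}\label{lem:rules}
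The following hold in $H$.
\begin{itemize}
\item[\rm(a)] Let $p<v<q$, $p\sim q$ and $p\nsim v$. If $v$ has at least two neighbors in $H_p$, then they all lie in $N[q]$. If also $d_p(v)=d_p(q)$, then $v$ and $q$ are twins in $H_p$.
\item[\rm(b)] Every $v>1$ has an earlier neighbor and every $v<n$ has a later one. In particular, each $H_t$ is connected.
\item[\rm(c)] If $t<v<q$, then $d_t(v)\ge d_t(q)$.
\item[\rm(d)] Let $X,Y$ be nonempty sets of vertices after $p$, with $X$ entirely before $Y$ and $|X|+|Y|\ge4$. Suppose $Y\subseteq N(p)$, and that each $v\in X$ has $v\nsim p$ and $d_p(v)=1$. Then $H_p$ is a $K_4$ with vertex set $X\cup Y$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $s,s'>p$ be distinct neighbors of $v$ with $s\notin N[q]$. By Lemma~\ref{lem:safe}, either $(v,q;s,p)$ or $(v,q;s',p)$ is a safe switching, which is impossible. The second claim follows by comparing degrees in $H_p$.

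(b) If $v>1$ has no earlier neighbor, then by connectivity there is an edge $pq$ with $p<v<q$. Now (a) gives $R(v,q)=\emptyset$, although $p\in R(q,v)$. For later neighbors, reverse the order.

(c) Suppose $d_t(v)<d_t(q)$. By (b), $d_t(q)\le3$, so $v$ has at least two neighbors in $H_t$. Some $p\le t$ is adjacent to $q$ but not to $v$. By (a), the degree of $v$ in $H_t$ is at most that of $q$, a contradiction.

(d) By (c), $d_p=1$ on $X\cup Y$. By (a), each vertex of $X$ is a twin in $H_p$ of each vertex of $Y$. So the vertices of $X\cup Y$ are pairwise twins of degree three in $H_p$, and they form a clique or an independent set. A clique must be a $K_4$ and a component of $H_p$, hence all of $H_p$. An independent set has three common neighbors $w$ in $H_p$, each with $N(w)=X\cup Y$. These come after $X\cup Y$ by (c), so none has a later neighbor, contrary to (b).
\end{proof}

From now on, (a)--(d) refer to this lemma. Let $c_t$ be the number of edges leaving $[t]$; thus $c_t=c_{t-1}+4-2d_{t-1}(t)$. The {\em profile} $\la(p)$ is the sequence $d_{p-1}(p),d_{p-1}(p+1),\ldots$ with its zeros omitted. It has sum $c_{p-1}$, and it is nonincreasing by (c). Rule (c) also shows that
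\begin{quote}
among the vertices after $p$ with a given value of $d_{p-1}$, the neighbors of $p$ come first.
\end{quote}
All lists of possibilities for $N^+(p)$ below come from this observation.

\begin{lemma}\label{lem:profile}
{\rm(i)} If $\la(p)=(2,1,1)$, then one of the following holds.
\begin{itemize}
\item[\rm(A)] $N^+(p)=\{p+1,p+2\}$.
\item[\rm(B)] $N^+(p)=\{p+1,p+3\}$, $N^+(p+1)=\{p+2,p+3\}$, and $p+2,p+3$ are twins in $H_p$.
\item[\rm(C)] $N^+(p)=\{p+1,p+3\}$, $N^+(p+1)=\{p+4,p+5\}$, and $H_{p+1}=K_4$.
\item[\rm(D)] $N^+(p)=\{p+3,p+4\}$ and $H_p=K_4$.
\end{itemize}
{\rm(ii)} If in addition $N^+(p)\subseteq N[p+1]\cap N[p+2]$, then {\rm(C)} does not occur. In {\rm(A)} we then have $p+1\sim p+2$ and $c_{p+2}=2$, and in {\rm(B)} we have $p+2\sim p+3$ and $c_{p+3}=2$.

\smallskip\noindent
{\rm(iii)} Let $\la(p)=(2,2)$, and let $p,p+1$ be twins in $H_{p-1}$. Then either $p\sim p+1$ and $c_{p+1}=2$, or $N^+(p)=N^+(p+1)=\{p+2,p+3\}$, $p+2\sim p+3$ and $c_{p+3}=2$.
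\end{lemma}

\begin{proof}
(i) The set $N^+(p)$ is $\{p+1,p+2\}$, $\{p+1,p+3\}$ or $\{p+3,p+4\}$. The first case is (A), and the third gives (D) by (d). In the second, $p+2$ and $p+3$ are twins in $H_p$ by (a). So $N^+(p+1)$ contains both or neither. Both gives (B), and neither gives (C) by (d).

(ii) The hypothesis makes $p+2$ adjacent to every other member of $N^+(p)$. This excludes (C) and gives the stated edges. The values of $c$ follow from the recurrence.

(iii) If $p\nsim p+1$, then $N^+(p)=\{p+2,p+3\}$, and the twin $p+1$ has the same later neighbors. Rule (a) for $p<p+1<p+3$ gives $p+2\sim p+3$. Again the values of $c$ follow from the recurrence.
\end{proof}

\subsubsection{The list of reduced graphs}

\begin{lemma}\label{lem:small}
If $c_t\ne2$ for all $t$, then $H$ is one of the six small graphs, and every edge $ij$ has $|i-j|\le4$.
\end{lemma}

\begin{proof}
We have $N^+(1)=\{2,3,4,5\}$, and $N^+(2)$ is $\{3,4,5\}$, $\{3,4,6\}$, $\{3,6,7\}$ or $\{6,7,8\}$. In the last two cases, (d) with $X=\{4,5\}$ and $Y=\{6,7\}$ would leave no room for vertex $3$ in $H_2$.

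\smallskip\noindent{\bf Case 1.} $N^+(2)=\{3,4,6\}$. By (a), $5$ and $6$ are twins in $H_2$. So $N^+(3)$ is $\{7,8\}$, $\{4,7\}$ or $\{5,6\}$.
\begin{itemize}
\item $\{7,8\}$ is excluded by (d), since $4\in H_3$.
\item For $\{4,7\}$, the only later neighbor of $4$ cannot be the twin $5$, so it is $8$. Then (d) with $X=\{5,6,7\}$ gives $G_8$.
\item For $\{5,6\}$, the twins force $N^+(4)=\{5,6\}$ or $\{7,8\}$, and (a) gives $N^+(4)\subseteq N[5]\cap N[6]$. The first choice yields $G_6$. For the second, (a) for $4<5<8$ gives $7\sim8$, and we obtain the mirror image of $G_{8'}$.
\end{itemize}

\noindent{\bf Case 2.} $N^+(2)=\{3,4,5\}$. Now $N^+(3)$ is $\{4,5\}$, $\{4,6\}$ or $\{6,7\}$. Since $c_5\ne2$, the set $[5]$ does not span exactly nine edges.
\begin{itemize}
\item For $\{4,5\}$, this forces $4\sim5$, and $H=G_5$.
\item For $\{4,6\}$, it forces $4\nsim5$, so $N^+(4)$ is $\{6\}$ or $\{7\}$. In the first case $5,6$ are twins in $H_4$ by (a), and Lemma~\ref{lem:profile}(iii) gives a cut of size two. In the second case $\la(5)=(2,1,1)$, and $N^+(5)\subseteq N[6]\cap N[7]$ by (a). By Lemma~\ref{lem:profile}(ii) only (D) is possible, and $H=G_9$.
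\item For $\{6,7\}$, rule (a) puts the neighbors of $4$ and of $5$ in $H_3$ inside $N[6]\cap N[7]$. Thus $4\nsim5$, as otherwise $4$ would have degree five. Also $N^+(4)\ne\{8,9\}$ by (d), since $5\in H_4$. So $N^+(4)$ is $\{6,7\}$ or $\{6,8\}$, and in both cases $6\sim7$. Vertex $6$ has just one neighbor besides $3,4,7$, and $N^+(5)\subseteq N[6]$. In the first case this forces $N^+(5)=\{6,7\}$, giving $G_7$. In the second, $8\sim6,7$ and $N^+(5)=\{7,8\}$, giving $G_{8'}$.
\end{itemize}
None of the edges found has $|i-j|>4$.
\end{proof}

\begin{lemma}\label{lem:chain}
If $c_t=2$ for some $t$, then $H$ is a chain, and every edge $ij$ has $|i-j|\le4$.
\end{lemma}

\begin{proof}
Split $[n]$ into intervals, called pieces, at all $t$ with $c_t=2$. Consider a piece other than the first, and shift the labels so that it begins at $1$. If $\la(1)=(2)$, then $c_1=2$ and the piece is a single vertex. Otherwise $\la(1)=(1,1)$, and $N^+(1)$ is $\{3,4,5\}$ or $\{2,3,4\}$. In the first case (d) gives $E_5$. In the second, $\la(2)=(2,1,1)$, and we apply Lemma~\ref{lem:profile}(i) with $p=2$.
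\begin{itemize}
\item (D) gives $E_6$, and (C) gives $E_7$.
\item In (B), Lemma~\ref{lem:profile}(iii) with $p=4$ gives $B_5$ or $B_7$.
\item In (A), $N^+(3)$ is $\{4,5\}$ or $\{5,6\}$. The first choice gives $B_4$. For the second, $\la(4)=(2,1,1)$, and $N^+(4)\subseteq N[5]\cap N[6]$ by (a). Lemma~\ref{lem:profile}(ii) with $p=4$ then gives $B_6$, $\tilde B_7$ or $E_8$.
\end{itemize}
Each $E_j$ found here contains all the remaining vertices, while the other pieces are followed by a cut of size two.

In $B_5,B_7,E_6,E_7$ we have $1\sim4$ and $2\nsim4$. Let $z\le0$ be the neighbor of $2$ outside the piece. If $z\nsim1$, then (a) for $z<1<2$ would give $4\in N[2]$. So both entering edges start at $z$, and $z=0$ by (b). This vertex has two later neighbors, so $c_{-1}=c_0=2$ and it is a piece by itself.

Reversing the order identifies the first piece, shows that edges leave a brick at its last two vertices, and gives the condition on mirror images. So $H$ is a chain. Edges within a brick have $|i-j|\le4$ by Table~\ref{tab}, and edges between pieces have $|i-j|\le3$.
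\end{proof}

\subsubsection{Back to the minimal graph}

Let $G$ be minimal, with a Fiedler vector numbered so that $x_1\le\cdots\le x_n$. By Lemma~\ref{lem:neutral}(i), all graphs obtained from $G$ by sequences of neutral switchings are minimal and have $\x$ as a Fiedler vector. Among them choose $H$ to minimize $\sum_{ij\in E(H)}(i-j)^2$. A safe switching of $H$ with $v<q$ and $p<s$ would be neutral by Lemma~\ref{lem:neutral}(i), and would lower this sum by \eqref{eq:switch}. So $H$ is reduced. A chain has at least ten vertices, so by Lemmas~\ref{lem:small} and~\ref{lem:chain} the theorem holds for $H$.

It remains to show that $G\cong H$. We claim that any neutral switching $(v,q;s,p)$ of $H$ has the same effect as transposing two vertices of one level. If $|R(v,q)|=1$, transpose $v$ and $q$. If $|R(s,p)|=1$, transpose $s$ and $p$.

Suppose instead that both sets have at least two elements. Let $U$ be the level of $v,q$ and $W$ the level of $s,p$; both are intervals. By Lemma~\ref{lem:neutral}(ii),
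\[
R(v,q)\cup R(q,v)\subseteq W,\qquad R(s,p)\cup R(p,s)\subseteq U .
\]
Thus $|U|\ge4$, and every vertex of $U$ has at least two neighbors in $W$. If $U\ne W$, the vertex of $U$ farthest from $W$ lies on an edge $ij$ with $|i-j|\ge5$. If $U=W$, then $|U|\ge6$. As $H$ is connected and $\x$ is not constant, there is another level in which one vertex of $U$, hence every vertex of $U$, has a neighbor. This gives an edge with $|i-j|\ge6$. Both cases contradict Lemmas~\ref{lem:small} and~\ref{lem:chain}, and the claim follows.

By induction, every graph obtained from $H$ by neutral switchings is the image of $H$ under a permutation that preserves the levels. Neutral switchings are reversible, so $G$ is such a graph. \qed

\subsection{Concluding remarks}

Lemma~\ref{lem:odd} gives $1/\mu(G)\le\frac{n^2}{2\pi^2}+\frac23+O(n^{-2})$ for every connected graph with odd degrees, regular or not. According to \cite{Zhu}, the maximum over cubic graphs is $\frac{n^2}{2\pi^2}+\frac16+O(n^{-1})$, so the lemma loses only $\frac12+o(1)$. Parity alone does not capture the growth of the minimum gap with the degree. For Conjecture~\ref{conj} in all degrees, and for the choice of the minimizer among the chains of Theorem~\ref{thm:quartic}, we refer to \cite{AGquartic,AG1,Zhu}; those results are not reproved here.

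\end{document}
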